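\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,array}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\qf}[1]{\langle #1 \rangle}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\Case}[1]{\medskip\noindent{\bf Case #1.}}
\newcolumntype{R}[1]{>{\raggedright\arraybackslash}p{#1}}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}

\title[The 15-theorem over quadratic and quaternion orders]
{The Fifteen Theorem for Universal Hermitian Lattices over Quadratic and Quaternion Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{universal Hermitian lattice, critical number, quaternion order}
\subjclass[2020]{Primary 11E39; Secondary 11E20, 11R52}

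\begin{document}

\begin{abstract}
Let $R$ be any order in an imaginary quadratic field or in a definite quaternion algebra over $\Q$. We prove that a positive definite integral Hermitian $R$-lattice is universal once it represents 1, 2, 3, 5, 6, 7, 10, 13, 14 and 15, and we determine for every $R$ exactly which of these numbers are needed. Kim, Kim and Park proved this criterion for maximal quadratic orders. The criterion extends to octonion orders. We also find the least rank of a universal lattice over every imaginary quadratic order.
\end{abstract}

\maketitle

\section{Introduction}

Lagrange's four square theorem gave the first example of a \emph{universal} quadratic form, that is, a positive definite integral form which represents every positive integer. Ramanujan \cite{Ra} listed the diagonal quaternary forms with this property, and Dickson \cite{Di1} corrected and extended the list. The general problem was later settled by two finite tests. By the \emph{fifteen theorem} of Conway and Schneeberger (see \cite{Bh}), a form with integral Gram matrix is universal once it represents 1, 2, 3, 5, 6, 7, 10, 14 and 15. For forms which are only assumed to take integer values, the \emph{290-theorem} of Bhargava and Hanke \cite{BH} gives a test with 29 numbers. Kala, Kr\'asensk\'y and Romeo \cite{KKR} showed that there is a unique smallest test set over every totally real field.

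A Hermitian lattice over an imaginary quadratic field also takes its values in $\Z$, so the same question can be asked of it. The universal binary lattices were classified by Earnest and Khosravani \cite{EK}, Iwabuchi \cite{Iw}, and J.-H. Kim and Park \cite{KP}. Kominers \cite{Ko} shortened their proofs with the 290-theorem. B. M. Kim, J. Y. Kim and Park \cite{KKP} treated all ranks. They proved that the ten numbers
\[
 1,\ 2,\ 3,\ 5,\ 6,\ 7,\ 10,\ 13,\ 14,\ 15
\]
decide universality over the ring of integers of every imaginary quadratic field, and they tabulated test sets and minimal ranks field by field. Later work, such as \cite{KP2} and \cite{HL}, concerns the representation of lattices of higher rank. We know of no earlier criterion of this kind over non-maximal or noncommutative orders.

In this paper we remove both restrictions on the coefficient ring. We show that the same ten numbers decide universality over \emph{every} order in an imaginary quadratic field or a definite quaternion algebra. Together with $\Z$, these are all the orders in associative $\Q$-algebras with a positive involution that fixes only $\Q$. The lattices need not be free or projective. Moreover, we determine the smallest test set for each order (Theorem~\ref{thm:main}). For example, it is $\{1,2,3,5,6,10\}$ for the quadratic order of discriminant $-27$, and there are quaternion orders for which it is $\{1,7\}$ or $\{1,13\}$. The ten numbers also suffice over octonion orders (Remark~\ref{rmk:oct}). Finally, we compute the least rank of a universal lattice over every imaginary quadratic order (Theorem~\ref{thm:rank}).

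These results do not follow from the case of maximal orders. A lattice gains values when its ring is enlarged, and the Gram entries of a quaternionic lattice need not lie in one field. They also amend two tables of \cite{KKP}, which we quote from the arXiv version. Over $\Q(\sqrt{-47})$ the number 14 is not needed. The minimal rank over $\Q(\sqrt{-m})$ is 3 rather than 4 for $m=33,37,38,53$, and it is 4 rather than 3 for $m=187$.

We start from the escalation method of \cite{Bh}, and we borrow from \cite{KKP} the device of subtracting a discriminant from a number missed by a ternary form. Unlike \cite{KKP}, we rely on the computer-assisted 290-theorem, as \cite{Ko} does. In return, the Hermitian escalations need not be enumerated ring by ring. We project away from a binary sublattice and treat all orders at once. The finite verifications that remain are displayed and can be done by hand.

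\section{Preliminaries}

Let $R$ be $\Z$, or an order in an imaginary quadratic field or in a definite quaternion algebra over $\Q$. Write $N\alpha=\alpha\conj\alpha$ and $\Tr\alpha=\alpha+\conj\alpha$, and let
\[
 \calN=\{N\alpha:\alpha\in R\}.
\]
A \emph{(Hermitian) $R$-lattice} is a finitely generated left $R$-module $L$ with a biadditive map $H:L\times L\to R$ such that $H(\alpha x,y)=\alpha H(x,y)$, $H(y,x)=\conj{H(x,y)}$, and $Q(x):=H(x,x)>0$ for $x\ne0$. Thus all lattices are integral and positive definite, and
\begin{equation}\label{eq:basic}
 Q(\alpha x+y)=N(\alpha)Q(x)+\Tr(\alpha H(x,y))+Q(y).
\end{equation}
In particular $Q$ is an integer-valued quadratic form, with polar form
\[
 B(x,y)=Q(x+y)-Q(x)-Q(y)=\Tr H(x,y).
\]
We call $Q(x)$ the norm of $x$, and write $m\to L$ if $m\in Q(L)$. The \emph{truant} of a non-universal lattice is the least positive integer outside $Q(L)$. The diagonal $R$-lattice is denoted by $\qf{a_1,\dots,a_r}$, the diagonal quadratic form by $\qf{a_1,\dots,a_r}_\Z$, and the form $ax^2+bxy+cy^2$ by $[a,b,c]$.

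\begin{Lem}\label{lem:basic}
Let $L$ be an $R$-lattice.
\begin{itemize}
\item[(a)] The truant of $L$ is not divisible by any element of $\calN$ greater than $1$.
\item[(b)] $N(H(x,y))\le Q(x)Q(y)$. If equality holds, then $Q(y)x=H(x,y)y$.
\item[(c)] Let $Q(e)=1$ and $M=\{x\in L:H(x,e)=0\}$. Then $x-H(x,e)e\in M$ for all $x\in L$, and $Q(L)=\calN+Q(M)$. If $u\in M$, $\theta\in R$ and $\alpha,\beta\in\Z[\theta]$, then $N\alpha+Q(u)N\beta\to L$.
\end{itemize}
\end{Lem}

\begin{proof}
Part (a) follows from $Q(\alpha x)=N(\alpha)Q(x)$. By \eqref{eq:basic}, the vector $Q(y)x-H(x,y)y$ has norm $Q(y)\bigl(Q(x)Q(y)-N(H(x,y))\bigr)$, which gives (b). Part (c) follows from the splitting $L=Re\perp M$.
\end{proof}

Let $\calO_d$ be the quadratic order of discriminant $-d$, and let $\calN_d$ be its set of norms. For $d=4,7,8$, a positive integer lies in $\calN_d$ if and only if every inert prime divides it to an even power. The inert primes are those congruent to $3$ modulo $4$, to $3,5,6$ modulo $7$, and to $5,7$ modulo $8$, respectively. The set $\calN_8$ begins
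\begin{gather*}
0,1,2,3,4,6,8,9,11,12,16,17,18,19,22,24,25,27,32,33,34,36,38,\\
41,43,44,48,49,50,51,54,57,59,64,66,67,68,72,73,75,76,81,82,83,86.
\end{gather*}

By adding an integer, any element of $R\setminus\Z$ can be given trace $0$ or $1$ without increasing its norm. An element of trace $0$ and norm $m$ gives $m,m+1\in\calN$. An element of trace $1$ and norm $k$ generates $\calO_{4k-1}$, and gives
\begin{equation}\label{eq:k}
 k+x(x+1)\in\calN,\qquad x^2+(4k-1)y^2\in\calN\qquad(x,y\in\Z).
\end{equation}
We record three consequences. If $2,3\notin\calN$, all elements of norm at most $3$ lie in $\Z$. If $2,3,5\notin\calN$, then $m\ge6$, and $k=4$ or $k\ge6$. If $2,3,5,6\notin\calN$, all elements of norm at most $6$ lie in $\Z$.

We use the following known results.

\smallskip\noindent
(A) (\cite{BH}) A positive definite integer-valued quadratic form is universal if it represents all elements of
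\begin{align*}
S=\{&1,2,3,5,6,7,10,13,14,15,17,19,21,22,23,26,\\
&29,30,31,34,35,37,42,58,93,110,145,203,290\}.
\end{align*}
Each element of $S$ is the truant of some such form.

\smallskip\noindent
(B) (See \cite{Di2}.) The positive integers missed by $\qf{1,1,1}_\Z$, and likewise by $\qf{1,2,2}_\Z$, are exactly those of the form $4^a(8b+7)$. They are $9^a(9b+6)$ for $\qf{1,1,3}_\Z$, $4^a(16b+10)$ for $\qf{1,2,3}_\Z$, $4^a(16b+14)$ for $\qf{1,2,4}_\Z$, and $25^a(25b\pm10)$ for $\qf{1,2,5}_\Z$.

\smallskip\noindent
(C) (\cite{Ra} for even $d$; \cite{EK,KP} for odd $d$.) The set $\calN_d+c\,\calN_d$ contains all positive integers in each of the following cases: $d=4,7$ and $1\le c\le3$; $d=8$ and $1\le c\le5$; $d=3,11,12$ and $c=1,2$; $d=16,19,20$ and $c=2$.

\smallskip
Call $n$ \emph{critical} for $R$ if it is the truant of some $R$-lattice, and let $\calC(R)$ be the set of critical numbers. A lattice which represents all of $\calC(R)$ is universal. The following construction from \cite{BH} shows that every set with this property contains $\calC(R)$.

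\begin{Lem}\label{lem:crit}
If $n\in\calC(R)$, some $R$-lattice represents every positive integer except $n$. In particular $\calC(R)\subseteq S$.
\end{Lem}

\begin{proof}
If $L$ has truant $n$, take $L\perp\qf{n+1,n+1,n+1,n+1,2n+1}$ and apply the four square theorem. The last assertion follows from (A).
\end{proof}

Our main tool is an instance of the usual gluing argument for lattices.

\begin{Lem}\label{lem:proj}
Let $d\in\{4,7,8\}$. Let $\Lambda$ be a positive definite integer-valued quadratic $\Z$-lattice with a sublattice $K$ isometric to $(\calO_d,N)$. For $y\in\Lambda$, let $\delta(y)$ be $d$ times the norm of the component of $y$ orthogonal to $K$. Then $y+K$ contains a vector of norm $m\in\Z$ if and only if $dm-\delta(y)\in\calN_d$.
\end{Lem}

\begin{proof}
Identify $K$ with $\calO_d$. Since $B(y,K)\subseteq\Z$, the component of $y$ in $\Q K$ is $\zeta/\sqrt{-d}$ with $\zeta\in\calO_d$. So the norms on $y+K$ are the numbers $(N\xi+\delta(y))/d$ with $\xi\equiv\zeta\pmod{\sqrt{-d}}$. This proves necessity.

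Conversely, if $dm-\delta(y)=N\xi$, then $N\xi\equiv N\zeta\pmod d$. Up to units, the classes modulo $\sqrt{-d}$ are represented by $0,1,1+\sqrt{-1}$ for $d=4$, by $0,1,2,3$ for $d=7$, and by $a+b\sqrt{-2}$ with $0\le a\le2$, $0\le b\le1$ for $d=8$. In each list the norms are distinct modulo $d$. Hence a unit multiple of $\xi$ is congruent to $\zeta$.
\end{proof}

\section{Main results}

Let $L$ be a non-universal $R$-lattice with truant $n>1$. Fix $e$ with $Q(e)=1$, and let $M$ be as in Lemma~\ref{lem:basic}. We constantly use three facts: $n\in S$, $n\notin\calN+Q(M)$, and no element of $\calN$ greater than $1$ divides $n$. When $2\notin\calN$, our aim is to show that $n$ occurs in Table~\ref{tbl:X} and that $\calN\cap X_n=\emptyset$. The last two columns of the table are used afterwards for the converse.

\begin{table}[ht]
\begin{tabular}{r|l|l|l}\hline
$n$ & $X_n$ & $M_n$ & values of $M_n$ up to $n$\\ \hline
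2 & 2 & $0$ & 0\\
3 & 2, 3 & $\qf1$ & 0, 1\\
5 & 2, 3, 5 & $\qf2$ & 0, 2\\
6 & 2, 3, 5, 6 & $\qf{1,3}$ & 0, 1, 3, 4\\
7 & 2, 3, 5, 7 & $\qf{2,2}$ & 0, 2, 4\\
10 & 2, 3, 5, 8, 10 & $\qf{2,5}$ & 0, 2, 5, 7, 8\\
13 & 2, 3, 5, 6, 7, 8, 11, 13 & & \\
14 & 2, 3, 5, 6, 7, 8, 10, 12, 14 & $\qf{2,4}$ & 0, 2, 4, 6, 8, 12\\
15 & 2, 3, 5, 7, 8, 10, 13, 15 & $\qf{2,5,5}$ & 0, 2, 5, 7, 8, 10, 12, 13\\ \hline
\end{tabular}
\vspace{1ex}
\caption{The sets $X_n$}\label{tbl:X}
\end{table}

\Case{I} $2\in\calN$: Then $R\supseteq\calO_d$ for some $d\in\{4,7,8\}$. Let $s$ be the least positive integer outside $\calN_d$, so $s=3$ for $d=4,7$ and $s=5$ for $d=8$.

\Case{I-1} $s\notin\calN$: If $s\to L$, then $M$ represents some $c$ with $1\le c\le s$, and $L$ is universal by (C). Hence $n=s$.

\Case{I-2} $s=N\beta$ for some $\beta\in R$: Apply Lemma~\ref{lem:proj} to $\calO_d\subset R$ and put $\Delta=\delta(\beta)$. Then $\Delta>0$ and $ds-\Delta\in\calN_d$. Left multiplication by $\eta\in\calO_d\setminus\{0\}$ is a similarity preserving $\Q\calO_d$, so $\delta(\eta\beta)=N(\eta)\Delta$. After replacing $\beta$ by $\eta\beta$, with $N\eta$ a power of $2$, we may assume that $\Delta$ is listed in Table~\ref{tbl:I}. By Lemma~\ref{lem:proj}, a prime $\ell$ lies in $\calN$ if
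\[
 d\ell-\Delta b\in\calN_d\quad\text{for some }b\in\calN_d.
\]
The table lists the primes $\ell\in S$ outside $\calN_d\cup\{s\}$. If $\ell=\Delta$, take $b=d$. Otherwise $b=1$ works, except for the pairs in the last column. For these a suitable $b$ is given, apart from three pairs marked $*$.

\begin{table}[ht]\small
\begin{tabular}{c|R{2.6cm}|R{1.6cm}|R{6.4cm}}\hline
$d$ & $\Delta$ & $\ell$ & $(\Delta,\ell;b)$\\ \hline
4 & 7, 8, 10, 11, 12 & 7, 19, 23, 31 & (7,19;5), (8,23;5), (10,19;4), (10,31;2)\\ \hline
7 & 10, 12, 13, 14, 17, 19, 20, 21 & 5, 13, 17, 19, 31 & (10,19;2), (12,31;2), (13,19;2), (13,31;2), (14,5;2), (14,17;4), (14,19;4), (21,13;2), (20,5;$*$)\\ \hline
8 & 13, 15, 18, 21, 22, 23, 24, 28, 29, 31, 32, 34, 36, 37, 38, 39, 40 & 7, 13, 23, 29, 31, 37 & (13,31;3), (15,29;3), (18,31;3), (22,29;3), (23,37;3), (24,13;3), (24,23;2), (24,29;4), (24,31;2), (28,7;2), (28,23;2), (28,31;2), (29,23;3), (31,37;4), (34,13;2), (36,23;3), (36,31;2), (36,37;4), (37,29;3), (38,31;2), (39,23;3), (40,31;3), (21,7;$*$), (36,7;$*$), (39,13;$*$)\\ \hline
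\end{tabular}
\vspace{1ex}
\caption{Prime norms in Case I-2}\label{tbl:I}
\end{table}

Thus $\calN$ contains all primes in $S$ with at most one exception, which is $5$, $7$ or $13$. Now $n$ is odd, and every odd element of $S$ is a product of distinct primes in $S$. Hence $n$ is the exceptional prime.

In both subcases, $n$ is the least of $3,5,7,13$ outside $\calN$.

\medskip
From now on let $2\notin\calN$. There is nothing to prove if $n=2$, so let $n>2$. Then $M$ represents $1$ or $2$. An element of norm $3$ generates $\calO_d$ with $d\in\{3,8,11,12\}$, and would make $L$ universal by (C). So $3\notin\calN$. This settles $n=3$, and we assume $n\ge5$.

\Case{II} $2\not\to M$: Since $2,3\to L$, there are $e',w\in M$ with $Q(e')=1$ and $Q(w)=3$. The element $H(w,e')$ has norm at most $3$, so it is $0$ or $\pm1$. It is $0$, because $Q(w\pm e')\ne2$. Hence $L\supseteq\qf{1,1,3}_\Z$, and $n\in\{6,15,42\}$ by (B).

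The lattice $M$ represents $1$, $9$ and $37$. From $6=5+1$, $15=5\cdot3$ and $42=5+37$ we get $5\notin\calN$. From $15=6+9$ and $42=6\cdot7$ we get $6\notin\calN$. So all elements of norm at most $6$ lie in $\Z$.

Suppose $n>6$, and let $Q(z)=6$. Then $H(z,e),H(z,e')\in\Z$, and
\[
 u=z-H(z,e)e-H(z,e')e'\in M
\]
has norm $6$, $5$, $4$, $2$ or $1$. The last two values are impossible, since $u$ or $u+e'$ would have norm $2$. Now $L\supseteq\qf{1,1,Q(u)}_\Z$, and
\[
 15=6+9=5+10,\qquad 42=6+36=5+37=16+26 .
\]
This leaves $n=15$ and $Q(u)=4$. Put $r=|B(u,w)|\le6$. The vectors $u\pm w$ are orthogonal to $e,e'$ and have norms $7\pm r$. For each $r\le6$, one of $8\pm r$ is a sum of two squares, so $15\to L$, a contradiction. Therefore $n=6$ and $\calN\cap X_6=\emptyset$.

\Case{III} $2\to M$: Fix $v\in M$ with $Q(v)=2$. An element of norm $5$ generates $\calO_d$ with $d\in\{4,11,16,19,20\}$, and would make $L$ universal by (C). So $2,3,5\notin\calN$. This settles $n=5$, and we assume $n>5$. We apply Lemma~\ref{lem:proj} with $d=8$ and $K=\Z e+\Z v$, so that
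\[
 \delta(y)=8Q(y)-2B(y,e)^2-B(y,v)^2 .
\]

Since $5\to L$, the lattice $M$ represents $5$, $4$ or $1$, and hence $5$ or $4$. Reducing such a vector modulo $v$ and adjusting its sign, we get $w\in M$ such that $P=\Z v+\Z w$ is $[2,t,c]$, where $c\le5$ and $t\in\{0,1,2\}$. Here $c\ge2$ if $t=0$, and $c\in\{1,4,5\}$ if $t=2$. The form $[2,1,1]$ cannot occur, since $H(v,w)$ would have trace $1$ and norm at most $2$. If $P=[2,2,1]$, we replace $w$ by $2w-v$ and get $[2,0,2]$. So $P$ is one of the ten forms in Table~\ref{tbl:T}. Put $T=\Z e\perp P$.

\begin{table}[ht]\small
\begin{tabular}{l|c|l|R{5.2cm}}\hline
$P$ & $\delta(w)$ & $S\setminus Q(T)$ & $m_j$\\ \hline
$[2,1,2]$ & 15 & 10, 15, 35, 110, 290 & $29_2$, $145_2$\\
$[2,1,3]$ & 23 & 23 & $21_2$, $26_3$, $30_3$, $37_2$, $93_2$\\
$[2,1,4]$ & 31 & 31, 93 & $37_2$, $42_3$, $290_4$\\
$[2,1,5]$ & 39 & 13, 23 & $93_2$, $203_3$\\
$[2,2,4]$ & 28 & 7, 10, 21, 35, 42 & $14_2$, $15_2$, $23_2$, $26_2$, $30_2$, $31_2$, $58_2$, $110_2$, $203_4$, $290_6$\\ \hline
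$[2,0,2]$ & 16 & 7, 15, 23, 31 & \\
$[2,0,3]$ & 24 & 10, 26, 42, 58 & \\
$[2,0,4]$ & 32 & 14, 30, 110 & \\
$[2,2,5]$ & 36 & 7, 15, 23, 31 & \\
$[2,0,5]$ & 40 & 10, 15, 35, 110, 290 & \\ \hline
\end{tabular}
\vspace{1ex}
\caption{Elements of $S$ missed by $T$}\label{tbl:T}
\end{table}

In the first five rows, every $m\in S$ absent from the third column satisfies $8m-j^2\delta(w)\in\calN_8$, either with $j\le1$ or with the subscript $j$ shown in the last column. The other rows follow from (B). For $[2,2,5]$, note that $T$ is $x^2+(y+2z)^2+(y-z)^2$. It represents all sums of three squares, because two of any three integers agree up to sign modulo $3$. In every row, $n$ lies in the third column.

We will also use the following fact.
\begin{equation}\label{eq:small}
 \text{If $\Tr\omega=1$ and $N\omega\le7$ for some $\omega\in R$, then }n\notin\{21,23,31,35,42,93\}.
\end{equation}
Indeed $k=N\omega$ is $4$, $6$ or $7$, and each of these numbers is $a+2b$ with $a,b\in\calN_{4k-1}$, where $(a,b)$ is as follows.
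\[
\begin{array}{c|cccccc}
 k&21&23&31&35&42&93\\ \hline
 4&(19,1)&(15,4)&(31,0)&(15,10)&(40,1)&(31,31)\\
 6&(9,6)&(23,0)&(23,4)&(27,4)&(24,9)&(93,0)\\
 7&(7,7)&(9,7)&(31,0)&(27,4)&(28,7)&(31,31)
\end{array}
\]

\Case{III-1} Some $w\in M$ has $B(v,w)=1$ and $c=Q(w)\le5$: We take $P=[2,1,c]$. The element $\omega=H(w,v)$ has trace $1$ and norm $k$, where $4\le k\le2c$ and $k\ne5$.

If $c=2$, then $k=4$ and $10,15\in\calN$. This leaves $n=35$, against \eqref{eq:small}. If $c=3$ or $4$, then \eqref{eq:small} leaves only $c=4$ and $k=8$. But then $31\in\calN$ divides $n$. Hence $c=5$, and $P$ represents $0,2,5,6,8,11,15$.

The value $n=23$ is excluded by \eqref{eq:small} for $k\le7$, and by $23=8+15=15+8=12+11$ for $k=8,9,10$, respectively. So $n=13$. The values of $P$ show that $7,8,11,13\notin\calN$, and $13=1+2\cdot6$ shows that $6\notin\calN$. Thus $\calN\cap X_{13}=\emptyset$, and \eqref{eq:k} forces $k=10$.

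By Lemma~\ref{lem:basic}(b) we have $2w=\omega v$. So $M$ represents $N(\xi)/2$ for every $\xi\in2R+R\omega$. Since $M$ misses $9$, $12$ and $13$, the order $R$ has the following property.
\begin{equation}\label{eq:13}
\begin{gathered}
 \text{There is $\omega\in R$ of trace $1$ and norm $10$ such that}\\
 \text{$2R+R\omega$ has no element of norm $18$, $24$ or $26$.}
\end{gathered}
\end{equation}

\Case{III-2} There is no such $w$: Then $t$ is even. Put $p=\delta(w)/4$, and let $\tau$ be the least element of $S\setminus Q(T)$. Thus
\[
 (p,\tau)=(4,7),\ (6,10),\ (7,7),\ (8,14),\ (9,7)\text{ or }(10,10).
\]
We first show that $n\le15$ and $(p,n)\ne(4,15)$. Suppose otherwise. Then $n>\tau$, so there is $z=\alpha e+u$ with $u\in M$ and $Q(z)=\tau$. We derive a contradiction in each of three cases.

\Case{III-2 a} $B(z,e)=\Tr\alpha$ is odd: Then $R$ has an element of trace $1$ and norm $k\le N\alpha\le\tau$. Put $D=4k-1$. By \eqref{eq:k}, $n-D\not\to T$.

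Let $\tau=7$. By \eqref{eq:small} we have $(p,n)=(4,15)$. If $k=4$, then $15\in\calN$. If $7\in\calN$, then $15=7+8$. Otherwise $N\alpha=6$ and $Q(u)=1$, so $15=6+9$.

Let $p=6$ or $8$. Then $n$ is even and $T$ represents all odd positive integers, so $D>n$. This leaves $n=26$ with $7\le k\le10$, and $n=30$ with $8\le k\le14$. For $k=7,8,9,10$ we have, respectively,
\[
 26=13\cdot2=8+18=21+5=12+14 .
\]
For $n=30$, the values $k=8,10$ give $10\in\calN$, and $k=9,13$ give $15\in\calN$. For $k=11$ we use $30=4+2\cdot13$, and for $k=12,14$ we use $30=14+16$.

Let $p=10$. Then $D\in\{15,23,27,31,35,39\}$ and $n\in\{35,110,290\}$. By (B), $n-D\to T$ unless $(n,D)=(35,39)$. In that case $k+20=30\in\calN$ and $35=30+5$.

\Case{III-2 b} $B(z,v)=B(u,v)$ is odd: For $y\in M$ with $B(y,v)$ odd, let $b(y)=(\delta(y)+1)/8$. The norms on $y+\Z v$ are the numbers $b(y)+j(j+1)/2$, and $b(y)\ge6$ because we are not in Case III-1. Also
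\[
 n-b(y)\notin G:=\{x^2+j(j+1)/2:x,j\in\Z\}.
\]
Choose $y\in u+P$ of least norm, and put $b=b(y)=Q(y)$. Then $6\le b\le\tau$.

Let $n=290$. Since $280=4+276$ and $284=256+28$ lie in $G$, we have $b\in\{7,8,9\}$. But $b(3y)=9b-1$, and $n-b(3y)$ is $225+3$, $9+210$ or $210$, all of which lie in $G$.

Let $n=110$. The set $G$ contains $96=81+15$, $100$, $101$, $102=36+66$, $103$ and $104=49+55$. So $11\le b\le13$ and $p=8$. The element $H(y,v)$ has odd trace and norm at most $26$. By \eqref{eq:k}, $L$ represents all of $D+Q(T)$ for some odd $D\le103$. This set contains $110$.

Now let $n\le58$ and put $m=n-b$. The integers between $0$ and $52$ outside $G$ form the set
\[
 E=\{8,13,18,20,23,27,33,34,38,41,43,47,48\}.
\]
The condition $m\in E$ excludes $p=7,9$. So $P=[2,0,c]$, and $(c,m)$ is one of
\[
 (2,8),\,(3,18),\,(3,20),\,(3,33),\,(3,34),\,(3,48),\,(4,18),\,(4,20),\,(4,23),\,(5,27).
\]
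We may assume $r=B(y,w)\ge0$. Then $b(y+jw)=b+rj+cj^2$, and $r\le c$ by the choice of $y$. Since $m\ge2c$, both $m-c+r$ and $m-c-r$ lie in $E$. This happens only for $(c,m,r)=(3,33,3)$, $(3,48,2)$ and $(4,23,1)$. In these cases $n-b(y+2w)$ is $15$, $32$ and $5$, which lie in $G$.

\Case{III-2 c} $B(z,e)$ and $B(z,v)$ are even: On $\Z z+\Z w$ the form $q=\delta/4$ has integer coefficients and an even middle coefficient. Call an integer $a$ \emph{good} if $2n-j^2a\in\calN_8$ for some $j\in\{1,2,3\}$, and \emph{bad} otherwise. By Lemma~\ref{lem:proj}, every value of $q$ is bad. By the same lemma, $h=q(z)$ satisfies $2\tau-h\in\calN_8$. So $h$ lies in the set $A_\tau$, where
\begin{align*}
 A_7&=\{2,3,5,6,8,10,11,12,13,14\},\\
 A_{10}&=\{1,2,3,4,8,9,11,12,14,16,17,18,19,20\},\\
 A_{14}&=\{1,3,4,6,9,10,11,12,16,17,19,20,22,24,25,26,27,28\}.
\end{align*}

For $n=23,31,58,290$, every $h\in A_\tau$ is good. Indeed $j=1$ works, except as follows. Take $j=2$ for $n=23$, $h=6,11$; for $n=31$, $h=2,6,10$; for $n=58$, $h=4,11,12$; and for $n=290$, $h=8,16$. Take $j=3$ for $n=58$, $h=1$, and for $n=290$, $h=12,20$.

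For the other $n$, choose the sign of $z$ so that $g=q(z-w)\le h+p$. Then $g\equiv h+p\pmod2$, and $g>0$ because $p\notin A_\tau$. The form $q$ also takes the values
\begin{equation}\label{eq:three}
\begin{gathered}
 q(z+w)=2h+2p-g,\qquad q(z-2w)=2g+2p-h,\\
 q(2z-w)=2g+2h-p .
\end{gathered}
\end{equation}
Table~\ref{tbl:c} lists the positive bad numbers up to $2\tau+p$, with those in $A_\tau$ in bold. It then lists all possible pairs $(h,g)$, each followed by a good number among the values \eqref{eq:three}. These values are symmetric in $h$ and $g$, so each unordered pair appears once. Only the entries marked $*$ survive.

\begin{table}[ht]\small
\begin{tabular}{r|r|R{3.6cm}|R{6.6cm}}\hline
$p$ & $n$ & bad numbers & $(h,g;\text{good value})$\\ \hline
4 & 15 & 1, 4, 9, \textbf{10}, 15, 16, 17 & (10,4;24), (10,10;18)\\ \hline
6 & 26 & 6, 15, \textbf{17}, 21, 22, 23, 24, 26 & (17,15;25), (17,17;$*$), (17,21;25), (17,23;41)\\ \hline
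6 & 42 & 6, 7, \textbf{14}, 22, 23, 24, 26 & (14,6;34), (14,14;50)\\ \hline
7 & 21 & \textbf{3}, 7, \textbf{11}, \textbf{12}, \textbf{13}, \textbf{14}, 16, 19, 21 & (11,12;24), (11,14;31), (11,16;20), (12,3;8), (12,7;31), (12,13;25), (12,19;40), (13,14;26), (13,16;24), (14,3;39), (14,7;$*$), (14,19;23), (14,21;42)\\ \hline
7 & 35 & 7, \textbf{10}, \textbf{14}, 15, 18 & (10,7;27), (10,15;19), (14,7;$*$), (14,15;27)\\ \hline
7 & 42 & \textbf{6}, 7, \textbf{14} & (6,7;19), (14,7;$*$)\\ \hline
8 & 30 & 2, 5, 8, 18, \textbf{20}, 21, 23, \textbf{25}, 29, 30, 31, 32, 34 & (20,2;54), (20,8;48), (20,18;38), (20,20;36), (25,5;1), (25,21;33), (25,23;43), (25,25;41), (25,29;49), (25,31;35)\\ \hline
8 & 110 & 2, 8, \textbf{10}, 13, 15, 18, \textbf{25}, 29, 32, 34, 35 & (10,2;16), (10,8;28), (10,10;26), (10,18;42), (25,13;53), (25,15;51), (25,25;41), (25,29;37)\\ \hline
10 & 35 & 7, 10, \textbf{14}, 15, \textbf{18}, 23, 24, 25, 28, 30 & (14,10;38), (14,14;34), (14,18;54), (14,24;54), (18,10;46), (18,18;38), (18,24;32), (18,28;58)\\ \hline
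10 & 110 & \textbf{2}, \textbf{8}, 10, 13, 15, \textbf{18}, 25, 29 & (2,2;22), (2,8;16), (2,10;14), (8,8;28), (8,10;26), (8,18;48), (18,2;54), (18,10;46), (18,18;38)\\ \hline
\end{tabular}
\vspace{1ex}
\caption{The binary forms of Case III-2 c}\label{tbl:c}
\end{table}

\Case{III-2 c(1)} $p=6$, $n=26$, $h=g=17$: Choose $y\in z+K$ with $B(y,e)=0$ and $B(y,v)\in\{0,2\}$. Since $q(y)=q(y-w)=17$, we get $B(y,v)=2$ and $Q(y)=Q(y-w)=9$. So $\gamma=H(y,w)$ has trace $3$ and norm at most $27$. Then $\gamma-1$ has trace $1$ and norm $k=N\gamma-2$, with $4\le k\le25$.

The numbers $x(x+1)+a$ with $a\to P$ include all of $2G$, $2G+3$ and $2G+12$, and hence every integer from $2$ to $22$ except $19$. By \eqref{eq:k}, $k$ is $7$ or $25$. If $k=7$, then $13\in\calN$ divides $n$. If $k=25$, then $3y=\gamma w$ by Lemma~\ref{lem:basic}(b), and so
\[
 6=B(3y,v)=\Tr(\gamma H(w,v)).
\]
Thus $H(w,v)$ is a nonzero element of trace $0$ and norm at most $6$. Hence $6\in\calN$, and $26=6+20\to L$.

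\Case{III-2 c(2)} $p=7$, $n\in\{21,35,42\}$, $h=14$, $g=7$: Choose $y\in z-w+K$ with $B(y,e)=0$ and $B(y,v)\in\{0,2\}$. From $q(y)=7$ and $q(y+w)=14$ we get
\[
 B(y,v)=2,\qquad Q(y)=4,\qquad B(y,w)=1 .
\]
The element $H(y,e)$ has trace $0$ and norm at most $4$, so $y\in M$. The element $H(v,w)-1$ has trace $0$ and norm at most $7$. If it were nonzero, then $7\in\calN$ would divide $n$. So $H(v,w)=1$.

The element $\gamma=H(y,w)$ has trace $1$ and norm $k\le16$, and $k\ge8$ by \eqref{eq:small}. The lattice $P$ represents $0,2,4,8,14,16,18,22,28,32$, and the vectors $y-w+jv\in M$ have norms $7,9,15,25$ for $0\le j\le3$. Adding the numbers $x(x+1)$, we obtain every integer from $5$ to $34$ except $5$, $23$ and $33$. By \eqref{eq:k}, $(n,k)$ is $(21,16)$, $(35,12)$ or $(42,9)$.

If $k=16$, then $4y=\gamma w$, which gives $8=B(4y,v)=\Tr\gamma=1$. If $k=12$, then $Q((\gamma+2)v-w)=36-5+4=35$. If $k=9$, then $21\in\calN$ divides $42$. All three are contradictions.

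\medskip
We can now finish Case III-2. We have $n\in\{7,10,14,15\}$, and we must check that $\calN\cap X_n=\emptyset$. This is clear for $n=7$, and for $n=10$ it follows from $2\to P$. If $n=14$, then $P=[2,0,4]$ represents $0,2,4,6,8$, and $7$ divides $n$; this suffices.

If $n=15$, then $p=9$ or $10$. So $P$ represents $0,2,5,8$, and $7,10,13,15\notin\calN$. It remains to exclude an element $\theta$ of norm $8$. For $p=10$ this follows from $7\to P$. For $p=9$ we have $9\to P$, so $6\notin\calN$. If $|\Tr\theta|=1,2,3,4,5$, then $\theta+\Z$ contains an element of norm $10,7,6,5,2$, respectively. So $\Tr\theta=0$ and $12=N(\theta+2)\in\calN$. Since $7\to L$, the lattice $M$ represents $7$, $6$ or $3$. But $15=8+7=9+6=12+3$. This ends the case analysis.

\medskip
The conditions we have found are also sufficient for $n$ to be critical. If $2\in\calN$, the lattice $\qf1$ shows this. Let $2\notin\calN$ and $\calN\cap X_n=\emptyset$.

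If $n\ne13$, the values of $M_n$ up to $n$ are those in Table~\ref{tbl:X}, and subtracting any of them from $n$ gives an element of $X_n$. So $\qf1\perp M_n$ misses $n$. It represents all smaller positive integers, already over $\Z$.

If $n=13$, assume also \eqref{eq:13}. The left ideal $I=2R+R\omega$ with $H(x,y)=x\conj y/2$ is an $R$-lattice, since $H$ takes the values $2,\omega,\conj\omega,5$ on the generators. It contains $[2,1,5]$, so $\qf1\perp I$ represents $1,\dots,12$. The elements of $\calN$ up to $13$ are $0,1,4,9,10,12$. So a representation of $13$ would need an element $\xi\in I$ with $N\xi\in\{26,24,18,8,6,2\}$, and there is none.

\begin{Rmk}
The exceptional primes $7$ and $13$ of Case I do occur. For $\lambda=1,2$, let $R$ be the quaternion order with $\Z$-basis $1,i,j,ij$, where $i^2=-2$, $j^2=-5$ and $ij+ji=\lambda$. Then $R=\calO_8+\calO_8j$ and $\delta(j)=40-\lambda^2$. None of $104,65,26,56,20$ lies in $\calN_8$. By Lemma~\ref{lem:proj} and Case I, $\calC(R)=\{1,13\}$ for $\lambda=1$ and $\calC(R)=\{1,7\}$ for $\lambda=2$.
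\end{Rmk}

\begin{Rmk}\label{rmk:oct}
Let $R$ be an order in a definite octonion algebra over $\Q$. In the spirit of \cite{GH}, define an $R$-lattice to be a free abelian group $L$ of finite rank with a biadditive unital action of $R$ and a biadditive, conjugate-symmetric, positive definite map $H:L\times L\to R$ satisfying \eqref{eq:basic}. The diagonal forms $\sum a_ix_i\conj{y_i}$ are examples.

Lemma~\ref{lem:basic} still holds. Parts (a) and (b) were deduced from \eqref{eq:basic}. For (c), polarizing \eqref{eq:basic} gives $B(\beta e,\alpha e)=\Tr(\beta\conj\alpha)$ and $B(\beta e,x)=\Tr(\beta H(e,x))$, whence $x-H(x,e)e\in M$. It also gives $B(\theta e,\theta u)=B(\theta e,u)=B(\theta u,e)=0$ for $u\in M$. Apart from the derivation of \eqref{eq:13}, Cases I--III use no other property of the action. So $\calC(R)\subseteq\{1,2,3,5,6,7,10,13,14,15\}$ for octonion orders too. We do not determine when $13$ is critical for them.
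\end{Rmk}

\begin{Rmk}
The hypothesis $H(L,L)\subseteq R$ cannot be weakened to $Q(L)\subseteq\Z$. If $f$ is an integer-valued quadratic form, its Hermitian extension to $\Z[\sqrt{-m}]$ has the values $f(x)+mf(y)$. For $m>290$, all $29$ numbers of $S$ are therefore needed under the weaker hypothesis.
\end{Rmk}

Cases I--III, the constructions following them, and Lemma~\ref{lem:crit} prove the following theorem.

\begin{Thm}\label{thm:main}
Let $R$ be $\Z$, or any order in an imaginary quadratic field or in a definite quaternion algebra over $\Q$, and let $\calN$ be its set of norms.
\begin{itemize}
\item[(1)] If $2\in\calN$, then $\calC(R)$ consists of $1$ and the least of $3,5,7,13$ outside $\calN$, if there is one.
\item[(2)] If $2\notin\calN$, then $\calC(R)$ consists of $1$ and the numbers $n$ of Table~\ref{tbl:X} with $\calN\cap X_n=\emptyset$, where $n=13$ is subject to the further condition \eqref{eq:13}.
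\end{itemize}
A Hermitian $R$-lattice is universal if and only if it represents all of $\calC(R)$. For each $n\in\calC(R)$, some $R$-lattice represents every positive integer except $n$.
\end{Thm}

\begin{Cor}[The fifteen theorem for quadratic and quaternion orders]\label{cor:15}
Over any such order, a positive definite integral Hermitian lattice is universal if and only if it represents $1$, $2$, $3$, $5$, $6$, $7$, $10$, $13$, $14$ and $15$. The norm form of a definite quaternion order is universal if and only if it represents $2$, $3$, $5$, $7$ and $13$.
\end{Cor}

Among quadratic orders, only $\calO_{39}$ satisfies \eqref{eq:13}. Listing the elements of $\calN_d$ up to $15$ therefore gives the next result.

\begin{Cor}\label{cor:table}
The critical numbers of the quadratic order of discriminant $-d$ are as follows.
\begin{center}\upshape
\begin{tabular}{l|l}\hline
$\calC(\calO_d)$ & $d$\\ \hline
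1, 2 & 3, 11, 12\\
1, 3 & 4, 7\\
1, 5 & 8\\
1, 2, 3 & 16, 19, 20\\
1, 2, 3, 5 & 24\\
1, 2, 3, 5, 6 & 28\\
1, 2, 3, 5, 7 & 15, 23\\
1, 2, 3, 5, 6, 7 & 31, 32, 36, 40\\
1, 2, 3, 5, 6, 10 & 27\\
1, 2, 3, 5, 6, 7, 10 & 44, 48, 52, 56\\
1, 2, 3, 5, 6, 7, 13 & 39\\
1, 2, 3, 5, 6, 7, 10, 14 & 35, 43, 51, 59, 60\\
1, 2, 3, 5, 6, 7, 10, 15 & 47, 55\\
1, 2, 3, 5, 6, 7, 10, 14, 15 & $d\ge63$\\ \hline
\end{tabular}
\end{center}
\end{Cor}

\medskip
We turn to the least rank $u(d)$ of a universal $\calO_d$-lattice $L$, where the rank is the dimension of $\Q L$ over $\Q(\sqrt{-d})$. No binary quadratic form is universal, while $\qf{1,1,1,1}$ is, so $2\le u(d)\le4$. If $2,3,5\notin\calN_d$, the opening arguments of Cases II and III apply to every universal $L$. They show that $L$ contains $T=\qf{1,1,3}_\Z$ or one of the lattices $T$ of Table~\ref{tbl:T}.

\medskip\noindent{\bf Rank two.}
For $d\le20$, $d\ne15$, the lattice $\qf{1,2}$ is universal by (C). For $d=15,23,24,28,31,32,40$, let $[2,t,c]$ be the form of discriminant $-d$ in Table~\ref{tbl:T}. It is the quadratic form of the ideal $I=2\Z+\frac{t+\sqrt{-d}}2\Z$ with $H(x,y)=x\conj y/2$. By Table~\ref{tbl:T} and Corollary~\ref{cor:table}, $\qf1\perp I$ is universal.

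For all other $d$ we have $d\ge27$ and $2,3,5\notin\calN_d$. Suppose that $L$ is universal and $M$ has rank one. Then the configuration of Case II is impossible, and $N(H(x,v))=2Q(x)$ for all $x\in M$. So $H(w,v)$ generates an order of discriminant $-\delta(w)\ge-40$, which forces $d=36$ or $39$. Also $2Q(L)\subseteq2\calN_d+\calN_d$. This set misses $14$ for $d=36$ and $26$ for $d=39$, a contradiction.

\medskip\noindent{\bf Rank three.}
Let $e,v,w$ be an orthogonal basis of $\qf{1,2,c}$, and adjoin a vector
\[
 z=xe+\frac y2v+\frac\gamma cw\qquad(x,y\in\Z,\ \gamma\in\calO_d)
\]
of integral norm. The result is an integral lattice of rank three. By Corollary~\ref{cor:15} and Table~\ref{tbl:T}, it is universal if it represents $10$ (for $c=3$), $14$ (for $c=4$), or both $10$ and $15$ (for $c=5$).

For $c=4$ it suffices to solve $56=4x^2+2y^2+N\gamma$. If $d=4m\le224$, take $N\gamma=m+j^2$. By (B) there is a solution unless $d=40,104,168$. If $d=4k-1\le223$ with $k$ even, take $N\gamma=k+j(j+1)$. There is a solution because $G+\{0,2,8\}$ contains $0,\dots,27$. If $d=43$ or $51$, take $N\gamma=52$.

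For $c=3$ take $z=\gamma w/3$ with $N\gamma=21$ or $27$. This is possible for $d=27,35,59,75,83,99,104,107$. For $c=5$ take $z=\gamma w/5$ with $N\gamma=35$ or $45$. This is possible for $d=91,115,131,139,155,171,179$. In these cases the lattice contains $\qf{1,2,7}_\Z$ or $\qf{1,2,9}_\Z$, and both represent $10$ and $15$.

\medskip\noindent{\bf Rank four.}
There remain $d>224$ and
\[
 d=67,\ 123,\ 147,\ 163,\ 168,\ 187,\ 195,\ 203,\ 211,\ 219 .
\]
For these $d$, every norm at most $56$ of an element of $\calO_d\setminus\Z$ lies in
\[
 Y=\{17,19,23,29,31,33,37,39,41,42,43,46,47,49,51,53,55\}.
\]
The norms below $31$ occur only for $d=67$, and the even ones only for $d=168$.

Suppose that $L$ is universal of rank three. Then $H$ takes values in $\Z$ on $T$, so $T$ spans $\Q L$ over the field, and $t\ne1$. Take $z\in L$ whose norm is the truant $\tau$ of $T$. Let $\alpha,\beta,\gamma\in\calO_d$ be the values of $H(z,\cdot)$ on the orthogonal basis $e,e',w$, or $e,v,w$, or $e,v,2w-v$, according as $T=\qf{1,1,3}_\Z$, $t=0$ or $t=2$. We obtain, respectively,
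\begin{gather*}
 6=N\alpha+N\beta+\frac{N\gamma}3,\qquad
 2\tau=2N\alpha+N\beta+\frac{2N\gamma}c,\\
 14=2N\alpha+N\beta+\frac{N\gamma}p\quad(p=7,9).
\end{gather*}
None of these equations has a solution with $\alpha,\beta,\gamma\in\Z$. Such a solution would give $\tau\to T$, or $28\to\qf{1,2,2}_\Z$, or a representation of $14$ by $\qf{1,1,2}_\Z$ or $\qf{1,2,7}_\Z$.

Since $N\alpha\le14$, we have $\alpha\in\Z$. If $\beta\notin\Z$, then $d=67$, $N\beta$ is odd, and the second equation holds with $c\ge3$. This forces $c=4$ and $N\gamma\equiv2\pmod4$, which is impossible for $d=67$. So $\beta\in\Z$ and $\gamma\notin\Z$.

In the first two equations $N\gamma\in Y$. It must be at most $14$, or a multiple of $3$ at most $30$, or a multiple of $5$ at most $50$, or else even with $c=4$. Only $N\gamma=42,46$ remain. They give $2\alpha^2+\beta^2=7$ or $5$, which is impossible.

In the third equation $\gamma=2H(z,w)-\beta\in\Z[\sqrt{-d}]$. So $N\gamma=d+j^2\le126$, and $d=67$ or $123$. But $67+j^2$ is never divisible by $3$ or $7$, and neither $123$ nor $124$ is divisible by $p$. We have proved the following theorem.

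\begin{Thm}\label{thm:rank}
The least rank of a universal Hermitian lattice over the quadratic order of discriminant $-d$ is
\[
 u(d)=\begin{cases}
 2&\text{if $d\le32$ and $d\ne27$, or if $d=40$,}\\
 4&\text{if $d>224$ or $d=67,123,147,163,168,187,195,203,211,219$,}\\
 3&\text{otherwise.}
 \end{cases}
\]
\end{Thm}

\end{document}
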